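\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{An elementary classification of the subspaces defining a linear set of maximum rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ and $W$ be $\F_q$-subspaces of $\F_{q^n}^r$ of dimension $rn-n$ with $L_U=L_W$. A theorem of Pepe says that $U$ and $W$ give each point the same weight, and classifies such pairs when $r=2$. We give a short, self-contained proof, which does not use Loewy's theorem on principal minors. We also show that the generalized perp in the classification must be allowed to be iterated.
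\end{abstract}

\section{Introduction}

Let $q$ be a prime power, let $n,r\geq 2$, and put $K=\F_{q^n}$ and $V=K^r$. Unless another field is named, dimensions are taken over $\F_q$. An $\F_q$-subspace $U$ of $V$ defines the \emph{linear set}
\[
L_U=\{\langle u\rangle_K : u\in U\setminus\{0\}\}\subseteq \PG(r-1,q^n),
\]
and the \emph{weight} of a point $P$ is $w_{L_U}(P)=\dim (P\cap U)$. We say that $L_U$ has \emph{maximum rank} if $\dim U=rn-n$. Its \emph{maximum field of linearity} is the largest subfield $E$ of $K$ such that some $E$-subspace defines $L_U$. See \cite{Pol} for background.

Let $r=2$ and $\dim U=n$. Write $\Tr_{q^n|q^d}$ for the trace from $K$ onto $\F_{q^d}$, and $\perp$ for the polarity of the form $\Tr_{q^n|q}(x_1y_2-x_2y_1)$ on $V$. The \emph{multiples} $\lambda U$ and $\lambda U^\perp$, $\lambda\in K^*$, all define $L_U$. If the maximum field of linearity is $\F_q$ and $n\leq4$, no other $n$-dimensional subspace does \cite{CMP}. The case $n=5$ is treated in \cite{CMP2}. Further subspaces occur for the linear sets of \emph{pseudoregulus type} \cite{CZ}, that is, those defined by $\{yv_0+y^{q^i}v_1:y\in K\}$, where $v_0,v_1$ is a $K$-basis of $V$ and $\gcd(i,n)=1$.

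Pepe \cite{Pepe} found that examples can also be imported from subfields. Denote by $U_h$ the graph $\{(x,h(x))\}$ of a map $h$. Let $E=\F_{q^d}$, with $d\mid n$ and $1<d<n$. Fix $a,b\in K^*$ and an $E$-linear map $f_0:K\to K$. For an $\F_q$-linear map $h:E\to E$, we call
\begin{equation}\label{lift}
\bigl\{\bigl(x,\ f_0(x)+b\,h(\Tr_{q^n|q^d}(ax))\bigr):x\in K\bigr\}
\end{equation}
the \emph{lift} of $U_h\subseteq E^2$ with data $(f_0,a,b)$. Any coordinates may be used on $V$, and multiplying the subspace by $b^{-1}$ normalizes $b$ to $1$.

If $L_{U'}$ is of pseudoregulus type in $\PG(1,q^d)$, $d\geq5$, then a lift of $U'$ defines a linear set of \emph{generalized pseudoregulus type}. If $U$ and $W$ are the lifts, with the same data, of $U'$ and of $\mu U'^\perp$, where $\mu\in E^*$ and $\perp$ is taken in $E^2$, then $W$ is a \emph{generalized perp} of $U$ over $E$.

We prove the main theorem of \cite{Pepe} (Theorem 1 there) in the following form.

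\begin{theorem}\label{main}
Let $U$ and $W$ be $\F_q$-subspaces of $V$ of dimension $rn-n$ with $L_U=L_W=L$. Then $w_{L_U}(P)=w_{L_W}(P)$ for all $P\in L$. If moreover $r=2$ and $L$ has maximum field of linearity $\F_q$, then at least one of the following holds:
\begin{enumerate}
\item $W$ is a multiple of $U$;
\item $W$ is a multiple of $U^\perp$;
\item $n\geq5$ and $L$ is of pseudoregulus type;
\item $n\geq10$ is composite and $L$ is of generalized pseudoregulus type;
\item $n\geq6$ is composite, and a multiple of $W$ or of $W^\perp$ is obtained from $U$ by taking generalized perps successively over an increasing chain of subfields.
\end{enumerate}
\end{theorem}

In \cite{Pepe}, item 5 mentions only one generalized perp, although the proof there passes repeatedly to smaller subfields. The change of wording is necessary: with only one generalized perp, the statement fails for $n=8$.

\begin{proposition}\label{sharp}
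Let $r=2$ and $n=2^k$, $k\geq3$. There are $U,W$ satisfying all the hypotheses of Theorem \ref{main} such that items 1--4 fail and no multiple of $W$ is a generalized perp of $U$. If $k\geq4$, one can require the same of $W^\perp$ as well.
\end{proposition}

As in \cite{Pepe}, we pass to two Dickson matrices $A,B$ with the same principal minors. The proof in \cite{Pepe} then rests on the theorems of Hartfiel and Loewy \cite{HL} and of Loewy \cite{Loewy}, followed by a study of the matrices they do not cover. The general description of matrices with the same principal minors in \cite{CGGR} also builds on Loewy's theorem. We use none of these results. We colour the triples of indices by comparing $(Z-A)^{-1}$ with $(Z-B)^{-1}$, where $Z$ is a diagonal matrix of indeterminates. One differentiation gives a rule on four indices (Lemma \ref{four}), and two cases remain. If some pair of indices misses one of two colours, the problem descends to a subfield. Otherwise $L$ is of pseudoregulus type. No Grassmann embedding is needed, and neither small $n$ nor clubs require separate treatment.

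Several ideas are borrowed, although we prove what we use. The polynomial $p_A$ of Section 2, and the links between rank one blocks, lifts and pseudoreguli, come from \cite{Pepe}. The generic diagonal shift goes back to \cite{HL,Loewy}, and its derivatives are used in \cite{Ahm}. The comparison of products along $3$-cycles appears in the work of Mantelos \cite{Man,Man2}, who shows that the two colours cannot both occur if all $2\times2$ minors with disjoint row and column sets are non-zero. The connectivity argument in Proposition \ref{descent} is in the spirit of Gallai's decomposition of graphs \cite{Gallai}.

Section 2 deals with the weights and with the passage to principal minors. Section 3 treats the two cases above. Theorem \ref{main} and Proposition \ref{sharp} are proved in Section 4.

\section{The algebraic setting}

Rows and columns are indexed by $\Z_n$. We write $A[I|J]$ for the submatrix of $A$ with rows in $I$ and columns in $J$, and $\bar I$ for $\Z_n\setminus I$.

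Every $\F_q$-linear map of $K$ has the form $f(x)=\sum_{i\in\Z_n}a_ix^{q^i}$. Its \emph{Dickson matrix} $A$ has entries $A_{ij}=a_{j-i}^{q^i}$, so that
\begin{equation}\label{rows}
f(x)^{q^i}=\sum_j A_{ij}x^{q^j}.
\end{equation}
Evaluating \eqref{rows} on an $\F_q$-basis of $K$ shows that the Moore matrix of the basis conjugates $A$ to the matrix of $f$. Hence $\rank A=\rank f$ and $\det A\in\F_q$ (see also \cite{WL}).

The adjoint $\hat f$ of $f$ with respect to $\Tr_{q^n|q}(xy)$ has Dickson matrix $A^T$, and $U_f^\perp=U_{\hat f}$. The subspace $\lambda U_f$ is the graph of $\lambda f(\lambda^{-1}x)$, whose Dickson matrix is $DAD^{-1}$ with $D=\diag(\lambda,\lambda^q,\ldots,\lambda^{q^{n-1}})$.

\begin{theorem}\label{minors}
Let $f$ and $g$ have Dickson matrices $A$ and $B$. Then $L_{U_f}=L_{U_g}$ if and only if $\det A[I|I]=\det B[I|I]$ for all $I\subseteq\Z_n$. In this case $U_f$ and $U_g$ give each point the same weight.
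\end{theorem}

\begin{proof}
Put $\theta_m=(q^m-1)/(q-1)$. The polynomial
\[
p_A(z)=\det\bigl(\diag(z,z^q,\ldots,z^{q^{n-1}})-A\bigr)
=\sum_{I\subseteq\Z_n}(-1)^{n-|I|}\det A[\bar I|\bar I]\prod_{i\in I}z^{q^i}
\]
is monic of degree $\theta_n$, and different sets $I$ give different powers of $z$. For $c\in K$, $p_A(c)$ is the determinant of $x\mapsto cx-f(x)$. So it lies in $\F_q$, and it vanishes exactly when $\langle(1,c)\rangle\in L_{U_f}$. This proves the ``if'' part.

Conversely, let $L_{U_f}=L_{U_g}$. Then $p_A^{q-1}$ and $p_B^{q-1}$ take the same value, $0$ or $1$, at every element of $K$. They have degree $q^n-1$, so they are equal. As $p_A$ and $p_B$ are monic, $p_A=p_B$.

Let $w(c)$ be the weight of $\langle(1,c)\rangle$ for $U_f$. The Dickson matrix $A_c$ of $f(x)-cx$ has rank $n-w(c)$, so only sets with $|I|\geq w(c)$ contribute to $p_{A_c}(z)=p_A(z+c)$. Thus $c$ has multiplicity at least $\theta_{w(c)}$ in $p_A$. Counting the non-zero vectors of $U_f$ gives $\sum_c\theta_{w(c)}=\theta_n=\deg p_A$. Hence each multiplicity equals $\theta_{w(c)}$, and $p_A$ determines the weights.
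\end{proof}

\section{Dickson matrices with the same principal minors}

We call $f$ \emph{strictly $\F_q$-linear} if it is linear over no larger subfield of $K$. Equivalently, $\{i:a_i\neq0\}$ generates $\Z_n$. Throughout this section $f$ is strictly $\F_q$-linear, $U=U_f$ and $W=U_g$ define the same linear set $L$, and $A,B$ are the Dickson matrices of $f,g$.

Let $Z=\diag(z_0,\ldots,z_{n-1})$, where the $z_i$ are indeterminates, and put
\[
G=(Z-A)^{-1},\qquad H=(Z-B)^{-1}.
\]
The automorphism of $K(z_0,\ldots,z_{n-1})$ given by $c\mapsto c^q$ on $K$ and $z_i\mapsto z_{i+1}$ sends $G_{ij}$ to $G_{i+1,j+1}$ and $H_{ij}$ to $H_{i+1,j+1}$. So all the notions defined below are invariant under translations of $\Z_n$.

Differentiating the inverse of a matrix, with $\partial_k=\partial/\partial z_k$, we get
\begin{equation}\label{der}
\partial_kG_{ij}=-G_{ik}G_{kj}.
\end{equation}
It follows that \emph{all entries of $G$ are non-zero}. Indeed, for $i\neq j$ the coefficient of $\prod_{k\neq i,j}z_k$ in $\det(Z-A)\,G_{ij}$ is $A_{ij}$, so $G_{ij}\neq0$ whenever $a_{j-i}\neq0$. These differences $j-i$ generate $\Z_n$, and the relation $G_{ij}\ne0$ is transitive by \eqref{der}.

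Call a non-empty proper subset $I$ of $\Z_n$ \emph{thin} if $G[I|\bar I]$ has rank one. For distinct $i,j,k,l$, write $ij|kl$ if $G_{ik}G_{jl}=G_{il}G_{jk}$. Part (b) of the next lemma is a form of \cite[Lemma 1]{Loewy}, and part (c) is the rank-one extension property of \cite{ACGGRS}.

\begin{lemma}\label{thin}
\begin{enumerate}[(a)]
\item $\rank G[I|\bar I]=\rank A[I|\bar I]$.
\item If $I,J$ are thin, $I\cap J\neq\emptyset$ and $I\cup J\neq\Z_n$, then $I\cap J$ and $I\cup J$ are thin.
\item If $ij|kl$, then some thin set contains $i,j$ and avoids $k,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $(Z-A)G$ is the identity,
\[
(Z-A)[I|I]\,G[I|\bar I]=A[I|\bar I]\,G[\bar I|\bar I].
\]
The block $(Z-A)[I|I]$ is invertible, and so is $G[\bar I|\bar I]$, by Jacobi's identity
\begin{equation}\label{jacobi}
\det G[\bar I|\bar I]=\det (Z-A)[I|I]\,/\det(Z-A).
\end{equation}

(b) On the columns outside $I\cup J$, every row in $I\cup J$ is proportional to a fixed row in $I\cap J$. On the rows in $I\cap J$, every column outside $I\cap J$ is proportional to a fixed column outside $I\cup J$.

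(c) It suffices to show that if $G[I|J]$ has rank one, with $I,J$ disjoint, then any $e\notin I\cup J$ can be added to $I$ or to $J$ without raising the rank. Write $G_{st}=\alpha_s\beta_t$ for $s\in I$, $t\in J$. By \eqref{der}, $\partial_eG_{st}/G_{st}=-\xi_s\eta_t$, where $\xi_s=G_{se}/\alpha_s$ and $\eta_t=G_{et}/\beta_t$. The logarithmic derivative of $G_{st}G_{s't'}=G_{st'}G_{s't}$ therefore gives
\[
(\xi_s-\xi_{s'})(\eta_t-\eta_{t'})=0\qquad(s,s'\in I,\ t,t'\in J).
\]
So either $\xi$ is constant and $e$ can be added to $J$, or $\eta$ is constant and $e$ can be added to $I$.
\end{proof}

By Theorem \ref{minors} and \eqref{jacobi}, $G$ and $H$ have the same principal minors. Those of order at most two give $H_{ii}=G_{ii}$ and $H_{ij}H_{ji}=G_{ij}G_{ji}$. In particular $H$ has no zero entry, so $g$ is strictly $\F_q$-linear too. The ratios
\[
\rho_{ij}=H_{ij}/G_{ij}
\]
satisfy $\rho_{ii}=1$ and $\rho_{ji}=\rho_{ij}^{-1}$.

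Put $G_{ijk}=G_{ij}G_{jk}G_{ki}$, and define $H_{ijk}$ and $\rho_{ijk}$ in the same way. Let $i,j,k$ be distinct. By the minors of order at most three, $H_{ijk},H_{ikj}$ have the same sum and product as $G_{ijk},G_{ikj}$. So the two pairs agree up to order, and the unordered triple $ijk$ has exactly one of the following colours:
\[
\begin{array}{ll}
\text{\emph{white}} & \text{if } H_{ijk}=G_{ijk}=G_{ikj},\\
\text{\emph{blue}} & \text{if } H_{ijk}=G_{ijk}\neq G_{ikj},\\
\text{\emph{red}} & \text{if } H_{ijk}=G_{ikj}\neq G_{ijk}.
\end{array}
\]
Thus $ijk$ is red if and only if $\rho_{ijk}\neq1$. The colours do not change if we interchange $A$ and $B$, transpose both, or replace $W$ by a multiple. Transposing $B$ alone, that is, replacing $W$ by $W^\perp$, exchanges red and blue. Finally, \eqref{der} for $G$ and $H$ gives, for all $i,j,k$,
\begin{equation}\label{logder}
\frac{\partial_j\rho_{ik}}{\rho_{ik}}=\frac{G_{ij}G_{jk}}{G_{ik}}\,(1-\rho_{ijk}).
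\end{equation}

\begin{lemma}\label{four}
Let $i,j,k,l$ be distinct. If $ijk$ is red while $ikl$ and $jkl$ are not, then $ijl$ is red, $ij|kl$ and $kl|ij$. The same holds with blue in place of red.
\end{lemma}

\begin{proof}
By hypothesis $\rho_{il}=\rho_{ik}\rho_{kl}$ and $\rho_{jl}=\rho_{jk}\rho_{kl}$, hence $\rho_{ijl}=\rho_{ijk}\neq1$. As $jkl$ is not red, \eqref{logder} gives $\partial_j\rho_{kl}=0$. So $\rho_{il}$ and $\rho_{ik}$ have the same logarithmic derivative with respect to $z_j$. By \eqref{logder} again, $G_{jl}/G_{il}=G_{jk}/G_{ik}$, which is $ij|kl$. Transposing both matrices gives $kl|ij$, and transposing $B$ gives the statement for blue.
\end{proof}

\begin{corollary}\label{mixed}
No four indices contain exactly one red triple, or exactly one blue triple. In particular, if $ijt$ is red and $ijs$ is blue, then one of $ist$, $jst$ is red and the other is blue.\qed
\end{corollary}

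We now treat the first of the two cases.

\begin{proposition}\label{descent}
Suppose that some pair of distinct indices lies in no red triple. Then, after replacing $W$ by a multiple, either $W=U$, or $U$ and $W$ are the lifts, with the same data, of subspaces $U_{f'},U_{g'}\subseteq\F_{q^d}^2$, where $d\mid n$, $3\leq d<n$, $f'$ is strictly $\F_q$-linear and $L_{U_{f'}}=L_{U_{g'}}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the subfield.} No red triple contains both $i$ and $j$ exactly when $\rho_{ik}=\rho_{ij}\rho_{jk}$ for all $k$, that is, when rows $i$ and $j$ of the matrix $\rho$ are proportional. Proportionality of rows is a translation invariant equivalence relation. So its classes are the cosets of a subgroup $C=d\Z_n$, where $d\mid n$, and $d<n$ by hypothesis. Put $E=\F_{q^d}$.

By \eqref{logder}, all partial derivatives of $\rho_{0d}$ vanish. Being a quotient of two cofactors, $\rho_{0d}$ is fractional linear in each variable. Hence it is a constant, whatever the characteristic. Its norm to $E$ is $\rho_{0d}\rho_{d,2d}\cdots\rho_{n-d,0}=\rho_{00}=1$, so $\rho_{0d}=\lambda^{q^d-1}$ for some $\lambda\in K^*$. Replacing $W$ by $\lambda W$ makes $\rho_{0d}=1$, and then
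\begin{equation}\label{block}
G[C|C]=H[C|C].
\end{equation}
If $d=1$, this says that $W=U$. Let $d>1$. Then a red triple exists. Its elements are distinct modulo $d$, so $d\geq3$.

\smallskip
\emph{Step 2: $C$ and $\bar C$ are thin.} Let $\Gamma_i$ be the graph on $\Z_n\setminus(i+C)$ in which $kl$ is an edge if $ikl$ is red. These graphs are translates of one another, and by the definition of $C$ they have no isolated vertices. We claim that they are connected.

Let $M$ be a smallest component of $\Gamma_0$, and $ij$ an edge in $M$. If $l\notin M$ and $l\neq0$, then neither $0il$ nor $0jl$ is red, so $ijl$ is red by Lemma \ref{four}. The triple $ij0$ is red as well. Thus in $\Gamma_i$ every index outside $M$ is adjacent to $j$. A component of $\Gamma_i$ not containing $j$ would be a proper subset of $M$, against minimality. The claim follows.

For $c\in C\setminus\{0\}$ and an edge $kl$ of $\Gamma_0$, the triple $kl0$ is red while $k0c$ and $l0c$ are not. So $0c|kl$ by Lemma \ref{four}. Hence columns $k$ and $l$ of $G[C|\bar C]$ are proportional, and by connectivity this block has rank one. By Lemma \ref{thin}(a) and the symmetries of the colouring,
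\[
A[C|\bar C],\quad A[\bar C|C],\quad B[C|\bar C],\quad B[\bar C|C]
\]
all have rank one.

\smallskip
\emph{Step 3: the lifts.} By the Schur complement formula,
\[
G[C|C]^{-1}=(Z-A)[C|C]-R_A,\qquad R_A=A[C|\bar C]\,\bigl((Z-A)[\bar C|\bar C]\bigr)^{-1}A[\bar C|C],
\]
and likewise for $B$. The non-zero entries of $R_A$ and $R_B$ are rational functions of negative total degree, so \eqref{block} yields $A[C|C]=B[C|C]$ and $R_A=R_B$. Moreover $R_A\neq0$, because $G_{00}$ depends on $z_1$ by \eqref{der}. Therefore $A[C|\bar C]$ and $B[C|\bar C]$ have the same column space, and $A[\bar C|C]$ and $B[\bar C|C]$ have the same row space.

Put $f_0(x)=\sum_{i\in C}a_ix^{q^i}$. Then $f=f_0+f_1$ and $g=f_0+g_1$, where $f_1,g_1$ involve only the $x^{q^i}$ with $i\notin C$. By \eqref{rows}, the common column space gives a $\mu\in K$ with $f_1^{q^d}=\mu f_1$ and $g_1^{q^d}=\mu g_1$. So all values of $f_1$ and $g_1$ lie in $bE$ for one $b\in K^*$. Transposing, all values of $\hat f_1$ and $\hat g_1$ lie in $aE$ for one $a\in K^*$. Hence $f_1$ and $g_1$ vanish on the kernel of $\Tr_{q^n|q^d}(ax)$, and
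\[
f_1(x)=b\,f'(\Tr_{q^n|q^d}(ax)),\qquad g_1(x)=b\,g'(\Tr_{q^n|q^d}(ax))
\]
for some $\F_q$-linear maps $f',g':E\to E$. The map $f'$ is strictly $\F_q$-linear because $f$ is.

Let $A',B'$ be the $d\times d$ Dickson matrices of $f',g'$. For $0\leq i,j<d$ we have
\[
A_{ij}=a_0^{q^i}\delta_{ij}+b^{q^i}A'_{ij}a^{q^j},\qquad
B_{ij}=a_0^{q^i}\delta_{ij}+b^{q^i}B'_{ij}a^{q^j}.
\]
Equality of principal minors survives subtracting a common diagonal matrix and rescaling rows and columns in the same way. So it holds for $A'$ and $B'$, and $L_{U_{f'}}=L_{U_{g'}}$ by Theorem \ref{minors}.
\end{proof}

In the second case the linear set can be identified directly.

\begin{proposition}\label{pseudo}
Suppose that every pair of distinct indices lies in a red triple and in a blue triple. Then $n\geq5$ and $L$ is of pseudoregulus type.
\end{proposition}

\begin{proof}
Clearly $n\geq4$. If $n=4$, there are two red triples by Corollary \ref{mixed}, and their common pair lies in no blue triple. So $n\geq5$.

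\smallskip
\emph{Step 1: there is a thin pair.} We first show that any triple $ijk$ lies in a set of four indices with exactly two red or exactly two blue triples. Take $ijt$ red and $ijs$ blue. If $ijk$ is red or blue, add $s$ or $t$ respectively and use Corollary \ref{mixed}. Suppose that $ijk$ is white and that neither $s$ nor $t$ will do. Then $ijt,ikt,jkt$ are red and $ijs,iks,jks$ are blue. By Corollary \ref{mixed}, of any two of the three triples $ist,jst,kst$, one is red and the other blue. This is impossible.

By Lemma \ref{four}, the four indices so obtained split into two pairs related by $|$ in both orders. One of the pairs lies in $\{i,j,k\}$. By Lemma \ref{thin}(c), there is a thin set $J$ with $|\bar J|\geq2$ which contains exactly two of $i,j,k$.

A set is thin for $G^T$ exactly when its complement is thin for $G$. Among the sets of size at least two which are thin for $G$ or for $G^T$, choose a smallest one, $I$. Transposing both $A$ and $B$ changes neither $L$ nor the colours, so we may assume that $I$ is thin for $G$. Suppose that $|I|\geq3$, and take $J$ as above for a triple in $I$. If $I\cup J\neq\Z_n$, then $I\cap J$ contradicts minimality, by Lemma \ref{thin}(b). If $I\cup J=\Z_n$, then $\bar J\subsetneq I$ does. Hence $|I|=2$.

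\smallskip
Assume from now on that $L$ is not of pseudoregulus type. Write $i\sim j$ if $i=j$ or $\{i,j\}$ is thin, and define $i\approx j$ in the same way using $G^T$.

\smallskip
\emph{Step 2: $\sim$ and $\approx$ are equivalence relations.} By symmetry it suffices to treat $\sim$. Let $\Lambda_i$ be the two-dimensional $K$-space of maps spanned by $x^{q^i}$ and $f(x)^{q^i}$. By \eqref{rows}, for a pair $I=\{i,j\}$ we have $\dim_K(\Lambda_i+\Lambda_j)=2+\rank A[I|\bar I]$. So by Lemma \ref{thin}(a), $i\sim j$ if and only if $\Lambda_i\cap\Lambda_j\neq0$.

Let $0\sim i$, $i\neq0$. There is a non-zero $\varphi\in\Lambda_0$ with $\varphi^{q^i}\in\Lambda_0$. If $\varphi,\varphi^{q^i}$ were independent, we would have $(x,f(x))=\varphi(x)v_0+\varphi(x)^{q^i}v_1$ for some basis $v_0,v_1$ of $V$. Then $U=\{yv_0+y^{q^i}v_1:y\in K\}$, with $\gcd(i,n)=1$ by strict linearity, against our assumption. So $\varphi^{q^i}\in K\varphi$. It follows that $\varphi\in\Lambda_i$ and that $\varphi$ has rank at most $\gcd(i,n)$.

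Let also $0\sim j$, $j\neq0,i$, with corresponding map $\psi\in\Lambda_0\cap\Lambda_j$. As $\gcd(i,n)+\gcd(j,n)<n$, the maps $\varphi$ and $\psi$ have a common non-zero root. So they do not span $\Lambda_0$, which contains the identity map. Hence they are proportional, and $i\sim j$. By translation invariance $\sim$ is transitive, and its classes are the cosets of a subgroup $N$ of $\Z_n$.

\smallskip
\emph{Step 3: a contradiction.} Multiplying the three defining equations shows that
\begin{equation}\label{white}
\text{if $ij|kl$, $jk|il$ and $ki|jl$, then $ijk$ is white.}
\end{equation}
In particular, every triple inside a class of $\sim$ is white. Next we show that
\begin{equation}\label{transfer}
\text{if $i\sim j$, $it|js$ and $ijt$ is not white, then $j\approx s$.}
\end{equation}
Take a thin set $J$ containing $i,t$ and avoiding $j,s$. Adding one thin pair at a time, Lemma \ref{thin}(b) shows that every proper subset of $\Z_n$ lying between $J$ and $J+N$ is thin. So $(J+N)\setminus\{j\}$ is thin, and so is its translate $(J+N)\setminus\{i\}$. An index $l\notin J+N$ would then satisfy $it|jl$, $jt|il$ and $ij|tl$, contrary to \eqref{white}. Therefore $J+N=\Z_n$, and $\Z_n\setminus\{j,s\}$ is thin. This proves \eqref{transfer}.

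If $ijt,ist$ are red and $ijs$ is blue, then $it|js$ and $js|it$, by Corollary \ref{mixed} and Lemma \ref{four}. Applying \eqref{transfer} to both relations, we obtain:
\begin{equation}\label{rule}
\text{if $i\sim j$, $ijt$ and $ist$ are red, and $ijs$ is blue, then $t\approx i$ and $s\approx j$.}
\end{equation}
By transposition, \eqref{rule} also holds with $\sim$ and $\approx$ exchanged.

By Step 1 there are distinct $i\sim j$. Take $ijt$ red and $ijs$ blue. Interchanging $i$ and $j$ if necessary, we may assume that $ist$ is red, so $i\approx t$. Now take $u$ with $itu$ blue. For $v\in\{j,s\}$ the triple $itv$ is red, so one of $iuv$, $tuv$ is red. The transposed form of \eqref{rule} gives
\[
(v\sim i\ \text{ and }\ u\sim t)\qquad\text{or}\qquad(v\sim t\ \text{ and }\ u\sim i).
\]
As $ijt$ is not white, $j\not\sim t$, so $v=j$ gives $u\sim t$. As $ijs$ is not white, $s\not\sim i$, so $v=s$ gives $u\sim i$. Then $itu$ is white, a contradiction.
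\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|L|<q^{rn-n}$, there is a point $Q\notin L$. Let $P\in L$. Each of $U,W$ meets $P+Q$ in dimension at least $n$, by Grassmann's identity, and at most $n$, since $Q\notin L$. In coordinates on $P+Q$ with $Q=\langle(0,1)\rangle$, the two intersections are graphs defining the same linear set. Theorem \ref{minors} gives $w_{L_U}(P)=w_{L_W}(P)$.

Let $r=2$. The group $\mathrm{SL}(2,K)$ commutes with $\perp$ and is transitive on points, so we may assume that $U=U_f$ and $W=U_g$. The hypothesis on $L$ implies that $f$ is strictly $\F_q$-linear. For all such pairs of graphs, we prove by induction on $n$ that one of items 1--5 holds, with all lifts taken in the given coordinates, and with $U$ itself as the lift in item 4.

If every pair of indices lies in a red and in a blue triple, Proposition \ref{pseudo} gives item 3. Otherwise Proposition \ref{descent} applies to $W$ or to $W^\perp$. The assertion is not affected by replacing $W$ with $W^\perp$ or with a multiple. So either we are done, or we may assume that $U,W$ are the lifts, with the same data $(f_0,a,b)$, of subspaces $U',W'\subseteq E^2$ to which the induction hypothesis applies. Here $E=\F_{q^d}$, $n$ is composite and $n\geq2d\geq6$.

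We use two consequences of \eqref{lift}. First, lifting commutes with multiplication by elements of $E^*$. Second, by transitivity of the trace, lifting from a subfield to $E$ with data $(h_0,a',b')$, and then to $K$, is the same as lifting once with data
\[
\bigl(f_0(x)+b\,h_0(\Tr_{q^n|q^d}(ax)),\ aa',\ bb'\bigr).
\]

If $U',W'$ satisfy item 3 or 4, it follows that $U,W$ satisfy item 4, with $n\geq2d\geq10$. Otherwise a possibly empty chain of generalized perps over proper subfields of $E$ leads from $U'$ to a multiple of $W'$ or of $W'^\perp$. It lifts to a chain of generalized perps starting at $U$. In the first case the lifted chain ends at a multiple of $W$. In the second case, one more generalized perp, over $E$, leads to $W$. Thus item 1 or item 5 holds.
\end{proof}

It remains to justify the wording of item 5.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $F=\F_{q^m}$, and identify $F^2$ with $\F_{q^{2m}}$ as an $F$-space. For an $m$-dimensional $T\subseteq F^2$ with $|L_T|>1$, put $T^+=F\times T\subseteq\F_{q^{2m}}^2$. In $L_{T^+}$ the points $\langle(1,0)\rangle$ and $\langle(0,1)\rangle$ have weight $m$, and for $t\neq0$ the point $\langle(1,t)\rangle$ has weight $w_{L_T}(\langle t\rangle_F)$. So $L_{T^+}$ depends only on $L_T$, and $|L_{T^+}|=2+(q^m-1)|L_T|$.

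If $T_2^+=\lambda T_1^+$, then $\lambda\in F$ and $T_2=\lambda T_1$. Moreover $T_2^+$ is never a multiple of $(T_1^+)^\perp$, since the latter meets $\langle(0,1)\rangle$ in an $F$-subspace and the former does not. Hence passing from $L_T$ to $L_{T^+}$ at least doubles the number of defining subspaces of maximum rank, counted up to multiples.

Start with $\F_q^2\subseteq\F_{q^2}^2$ and apply this construction $k-1$ times. We obtain $U\subseteq K^2$ such that $L=L_U$ is defined by at least $2^{k-1}$ subspaces of dimension $n$, none a multiple of another. The set $L$ has a point of weight $2$, and $|L|\equiv1\pm q\pmod{q^2}$. Counting vectors shows that a non-empty $\F_{q^d}$-linear set has size $1$ modulo $q^d$. So the maximum field of linearity of $L$ is $\F_q$.

Now fix lifting data over $E=\F_{q^d}$. Consider the $E$-space $S=\{(x,f_0(x)+by):x\in K,\ y\in E\}$ and the $E$-linear surjection
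\[
\pi:S\to E^2,\qquad (x,f_0(x)+by)\mapsto(\Tr_{q^n|q^d}(ax),y).
\]
The lift of $U'$ is $\pi^{-1}(U')$, and in it a point $P$ has weight
\[
\dim(P\cap\ker\pi)+\dim(\pi(P\cap S)\cap U').
\]
All points of a linear set of pseudoregulus type have weight $1$. So all weights in a linear set of generalized pseudoregulus type are $0$ or $1$ modulo some $d\geq5$. Since the weights depend only on $L$, the point of weight $2$ excludes items 3 and 4.

Finally, suppose that $U=\pi^{-1}(U')$. As $U'$ has dimension $d$ and is not an $E$-subspace, $S$ is the $E$-span of $U$ and $\ker\pi$ is the largest $E$-subspace of $U$. So $U$ determines $\pi$ up to $\mathrm{GL}(2,E)$, which commutes with $\perp$ up to multiples. Hence, up to multiples, $U$ has at most one generalized perp over each subfield. The one over $\F_{q^2}$ is a multiple of $U$, by Proposition \ref{descent} for $n=2$ applied to $U'$ and $U'^\perp$.

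Thus $U$, $U^\perp$ and the generalized perps of $U$ account for at most $k$ subspaces up to multiples, and for at most $2k-2$ if their perps are included. The result follows, since $2^{k-1}>k$ for $k\geq3$, and $2^{k-1}>2k-2$ for $k\geq4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahm} A.~Al Ahmadieh, The fiber of the principal minor map, arXiv:2309.00806.

\bibitem{ACGGRS} A.~Aravind, A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, C.~Saha, Learning read-once determinants and the principal minor assignment problem, arXiv:2603.04255.

\bibitem{CGGR} A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, Characterizing and testing principal minor equivalence of matrices, arXiv:2410.01961.

\bibitem{CMP} B.~Csajb\'ok, G.~Marino, O.~Polverino, Classes and equivalence of linear sets in $\PG(1,q^n)$, \emph{J. Combin. Theory Ser. A} 157 (2018), 402--426.

\bibitem{CMP2} B.~Csajb\'ok, G.~Marino, O.~Polverino, A Carlitz type result for linearized polynomials, arXiv:1804.03251.

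\bibitem{CZ} B.~Csajb\'ok, C.~Zanella, On the equivalence of linear sets, \emph{Des. Codes Cryptogr.} 81 (2016), 269--281.

\bibitem{Gallai} T.~Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{HL} D.~J.~Hartfiel, R.~Loewy, On matrices having equal corresponding principal minors, \emph{Linear Algebra Appl.} 58 (1984), 147--167.

\bibitem{Loewy} R.~Loewy, Principal minors and diagonal similarity of matrices, \emph{Linear Algebra Appl.} 78 (1986), 23--64.

\bibitem{Man} H.~Sapranidis Mantelos, Determinantally equivalent nonzero functions, arXiv:2302.02471.

\bibitem{Man2} H.~Sapranidis Mantelos, A structural characterization of determinantally equivalent functions, arXiv:2604.03934.

\bibitem{Pepe} V.~Pepe, On subspaces defining linear sets of maximum rank, arXiv:2403.01551.

\bibitem{Pol} O.~Polverino, Linear sets in finite projective spaces, \emph{Discrete Math.} 310 (2010), 3096--3107.

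\bibitem{WL} B.~Wu, Z.~Liu, Linearized polynomials over finite fields revisited, \emph{Finite Fields Appl.} 22 (2013), 79--100.

\end{thebibliography}
\end{document}
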